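\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Fbar}{\overline{\mathbf{F}}_p}
\newcommand{\Qbar}{\overline{\mathbf{Q}}_p}
\newcommand{\Zbr}{\breve{\mathbf{Z}}_p}
\newcommand{\pparen}[1]{(\!(#1)\!)}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
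\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Galois conjugates and supports of $p$-adic Hahn series]
{Galois conjugates and the supports of $p$-adic algebraic Hahn series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J61, 11S20, 12J25}

\begin{document}

\begin{abstract}
Fix a prime $p$. In 2026, Wang and Yuan answered a question of Lampert by
proving that the support of a $p$-adic Hahn series algebraic over $\bfQ_p$ is
finite or has order type $\omega$ or $\omega^\omega$. We give a short proof of
their theorem by Galois theory. It rests on one identity: up to shifts by
nonnegative integers, the accumulation points of the support of an algebraic
series $f$ are the exponents of the differences $\sigma f-f$, where $\sigma$
runs over a fixed set of automorphisms of $\Qbar$. The proof uses no description
of the algebraic series in characteristic $p$, and it also yields Kedlaya's
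upper bound $\omega^\omega$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notations and conventions}

Throughout, $p$ is a prime, $\bfN=\{0,1,2,\dots\}$, and rings are commutative.
For a perfect field $k$ of characteristic $p$, we write $W(k)$ for its ring of
Witt vectors and $[\cdot]\colon k\to W(k)$ for the Teichm\"uller lift. Put
$\Zbr=W(\Fbar)$.

The field $\bfL_p=\Zbr\pparen{p^\bfQ}$ of \textbf{$p$-adic Hahn series} consists
of the sums $f=\sum_{q\in\bfQ}[r_q]p^q$, with $r_q\in\Fbar$, for which
$\Supp(f)=\{q\colon r_q\neq0\}$ is well-ordered (see Section~\ref{sec:hahn}).
It is algebraically closed, and $\Qbar$ denotes the algebraic closure of
$\bfQ_p$ inside it.

The order type of a well-ordered set $S\subseteq\bfR$ is written $\ot(S)$. The
\textbf{derived set} $S'$ is the set of accumulation points of $S$ in $\bfR$,
whether or not they belong to $S$. We put $S^{(0)}=S$ and
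$S^{(n+1)}=(S^{(n)})'$.

\subsection{Order types and Galois conjugates}

Lampert \cite{Lam86} raised the problem of finding the order types of the
supports of elements of $\Qbar$. Kedlaya obtained the upper bound
$\omega^\omega$ and suggested that no ordinal strictly between $\omega$ and
$\omega^\omega$ occurs (cf.\ \cite[Section 4]{Ked01b}). After treating special
cases in \cite{WY25,WY26a}, Wang and Yuan proved this in \cite{WY26b}. The
purpose of this article is to give a simpler proof of their theorem.

\begin{introthm}[Wang--Yuan; cf.\ Theorem~\ref{thm:dichotomy}]\label{thm:A}
For every $f\in\Qbar$, the ordinal $\ot(\Supp(f))$ is finite or equal to
$\omega$ or $\omega^\omega$.
\end{introthm}

The proof in \cite{WY26b}, the only earlier one known to us, starts from three
theorems of Kedlaya \cite{Ked01a,Ked01b,Ked17}: the criterion for a Hahn series
to be algebraic over $\Fbar\pparen{t}$, the resulting description of the
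completion of $\Qbar$, and the bound $\omega^\omega$. It then estimates the
values of a polynomial at the truncations of $f$, through an analysis of the
base-$p$ digits of the exponents, sums over interleavings of words, and the
Nullstellensatz.

We use none of these. Instead, we show that the Galois group computes derived
sets. Define the \textbf{saturated support} of $f$ by
\[
 \Sigma(f)\coloneqq\Supp(f)+\bfN,
\]
so that $\Sigma(f)$ is empty exactly when $f=0$.

\begin{introthm}[cf.\ Proposition~\ref{prop:formula}]\label{thm:B}
There is a subset $\calT$ of $\Gal(\Qbar/\bfQ_p)$ such that
\[
 \Sigma(f)'=\bigcup_{\sigma\in\calT}\Sigma(\sigma f-f)
 \qquad\text{for all }f\in\Qbar.
\]
\end{introthm}

Theorem~\ref{thm:A} follows by iteration. If $\Supp(f)$ has an accumulation
point, then some $\sigma\in\calT$ moves $f$. In characteristic zero this forces
$(\sigma-1)^nf\neq0$ for all $n$, so all the derived sets of $\Supp(f)$ are
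nonempty and the order type is at least $\omega^\omega$. The minima of these
derived sets increase strictly and are valuations of elements of one finite
extension of $\bfQ_p$. Hence they tend to infinity, and the order type is at
most $\omega^\omega$.

The automorphisms in $\calT$ are built from germs of Hahn series. The ring of
germs and its convolution formula (Lemma~\ref{lem:convolution}) are due to
Berarducci \cite{Ber00}, who introduced them to study factorization over fields
of characteristic zero; see also \cite[Section 2]{LM17}. We reprove the formula,
and we do not need Berarducci's deeper results on the ordinal value. The idea of
constraining an algebraic series by exhibiting conjugates of it appears in
\cite{Poo93}, where twists by characters of $\bfQ/\bfZ$ control the denominators
of the exponents. Only two results are quoted in our proofs of
Theorems~\ref{thm:A} and~\ref{thm:B}: the basic properties of fields of $p$-adic
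Hahn series (Theorem~\ref{thm:poonen}) and the lifting property of Witt vectors
(Proposition~\ref{prop:witt}).

\subsection{Application}

Theorem~\ref{thm:B} also gives Lampert's result that the support of an algebraic
series accumulates only at rational numbers, and two further results of
\cite{WY26b}: such a support is finite if it is bounded, and it has order type
at most $\omega$ precisely for the elements of
\[
 F\coloneqq\bigcup_{T\geq1}\bfQ_p^{\mathrm{un}}(p^{1/T}).
\]
Here $\bfQ_p^{\mathrm{un}}$ is the maximal unramified extension of $\bfQ_p$. We
find that $F$ is the fixed field of $\calT$ (cf.\
Propositions~\ref{prop:bounded} and~\ref{prop:fixed}).

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects elementary facts on Hahn series and on derived
sets. In Section~\ref{sec:germs} we construct $\calT$ and prove
Theorem~\ref{thm:B}. Section~\ref{sec:main} contains the proof of
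Theorem~\ref{thm:A} and the application.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hahn series and Witt vectors}\label{sec:hahn}

Let $G$ be $\bfQ$ or $\bfR$. For a ring $R$, the sums $a=\sum_{x\in G}a_xt^x$
with $a_x\in R$ and well-ordered support $\Supp(a)=\{x\colon a_x\neq0\}$ form
the ring $R\pparen{t^G}$ of \textbf{Hahn series}. The product makes sense
because, for well-ordered $A,B\subseteq\bfR$, the set $A+B$ is well-ordered and
each of its elements is the sum of only finitely many pairs in $A\times B$.

Let $k$ be a perfect field of characteristic $p$. For $a\in W(k)\pparen{t^G}$
and $x\in G$, put
\[
 s_x(a)\coloneqq\sum_{n\in\bfZ}a_{x+n}p^n\in W(k)[1/p].
\]
One calls $a$ a \textbf{null series} if $s_x(a)=0$ for all $x\in G$.

\begin{theorem}[cf.\ {\cite[Propositions 3, 5 and Corollaries 3, 4]{Poo93}}]
\label{thm:poonen}
The null series form a maximal ideal of $W(k)\pparen{t^G}$; let
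$W(k)\pparen{p^G}$ be the quotient field. Each element $f$ of this field has a
unique lift of the form $\sum_x[r_x]t^x$ with $r_x\in k$. If $\Supp(f)$ denotes
the support of this lift, then $v_p(f)=\min\Supp(f)$ is a valuation extending
that of $W(k)$. The field $\bfL_p=\Zbr\pparen{p^\bfQ}$ is algebraically closed.
\end{theorem}

We call $\sum_x[r_x]t^x$ the \textbf{standard lift} of $f$. If $k$ contains
$\Fbar$, then $\bfL_p$ is a subfield of $W(k)\pparen{p^\bfR}$, and its elements
have the same standard lifts in both fields. The next lemma, which is routine,
is all we need to know about carries.

\begin{lemma}\label{lem:lifts}
Let $a\in W(k)\pparen{t^G}$ be any lift of $f\in W(k)\pparen{p^G}$.
\begin{enumerate}
\item If $f=0$, then $a$ is a multiple of $t-p$.
\item One has $\Sigma(f)\subseteq\Supp(a)+\bfN$.
\item If $a_x$ is a unit and $a_{x-n}=0$ for all integers $n\geq1$, then
$x\in\Sigma(f)$.
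\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $s_x(a)=0$, we may put
\[
 b_x\coloneqq\sum_{n\geq1}a_{x+n}p^{n-1}=-\sum_{n\leq0}a_{x+n}p^{n-1}.
\]
The first sum lies in $W(k)$, and the second vanishes for $x$ outside the
well-ordered set $\Supp(a)+\bfN$. So $b=\sum_xb_xt^x$ belongs to
$W(k)\pparen{t^G}$, and $b_{x-1}-pb_x=a_x$ gives $a=(t-p)b$.

(2) and (3). The element $s_x(a)$ depends only on $f$ and $x$. Computing it with
the standard lift, we see that $x\in\Sigma(f)$ if and only if
$s_x(a)\notin pW(k)$. Now if $a_{x-n}=0$ for all $n\geq1$, then
$s_x(a)\in a_x+pW(k)$. The case $a_x=0$ gives (2), and the case of a unit gives
(3).
\end{proof}

A ring of characteristic $p$ is \textbf{perfect} if its $p$-th power map is
bijective.

\begin{proposition}[cf.\ {\cite[Chapter II, \S5, Proposition 10]{Ser79}}]
\label{prop:witt}
Let $R$ be a $p$-adically complete and separated ring without $p$-torsion such
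that $R/pR$ is perfect, and let $k$ be a perfect field of characteristic $p$.
Every ring homomorphism $R/pR\to k$ lifts to a unique ring homomorphism
$R\to W(k)$.
\end{proposition}

\subsection{Derived sets and order types}

Let $S\subseteq\bfR$ be well-ordered. Since $S$ contains no strictly decreasing
sequence, $x\in S'$ if and only if $S$ meets $(x-\delta,x)$ for every
$\delta>0$. In particular, $\min S'>\min S$ when $S'$ is nonempty. The closure
$S\cup S'$ is well-ordered: given $x_1>x_2>\cdots$ in it, points of
$S\cap(x_{i+1},x_i]$ would form a strictly decreasing sequence. Finally, a
bounded interval meets only finitely many of the sets $S+n$ with $n\in\bfN$, so
\begin{equation}\label{eq:saturate}
 (S+\bfN)'=S'+\bfN.
\end{equation}
We recall the classical relation between derived sets and order types.

\begin{lemma}\label{lem:ordinals}
Let $S\subseteq\bfR$ be well-ordered.
\begin{enumerate}
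\item If $S'=\varnothing$, then $\ot(S)\leq\omega$.
\item If every $S^{(n)}$ is nonempty and $\min S^{(n)}\to\infty$, then
$\ot(S)=\omega^\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), bounded subsets of $S$ are finite, so each element of $S$ has
finitely many predecessors. For (2), we first check that a bounded well-ordered
set $U\subseteq\bfR$ satisfies
\begin{equation}\label{eq:rank}
 \ot(U)\geq\omega^n\iff U^{(n)}\neq\varnothing.
\end{equation}
Write $\ot(U)=\omega\beta+m$ with $m$ finite. The points of $U'$ are, in
increasing order, the suprema of the initial segments of $U$ of type
$\omega\alpha$ for $1\leq\alpha\leq\beta$. Thus $\ot(U')$ is $\beta$ if $\beta$
is finite, and $\beta+1$ otherwise. The three conditions
$\ot(U)\geq\omega^{n+1}$, $\beta\geq\omega^n$ and $\ot(U')\geq\omega^n$ are
therefore equivalent, and \eqref{eq:rank} follows by induction from the trivial
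case $n=0$.

For $B\in\bfR$, take $U=S\cap(-\infty,B]$. Then
$U^{(n)}=S^{(n)}\cap(-\infty,B]$, so $\ot(U)\geq\omega^n$ if and only if
$B\geq\min S^{(n)}$. Hence the order types of these initial segments are all
less than $\omega^\omega$, and their supremum, which is $\ot(S)$, equals
$\omega^\omega$.
\end{proof}

\section{Germs and Galois conjugates}\label{sec:germs}

This section is devoted to the following statement, which is
Theorem~\ref{thm:B}.

\begin{proposition}\label{prop:formula}
There is a subset $\calT$ of $\Gal(\Qbar/\bfQ_p)$ such that every $f\in\Qbar$
satisfies
\begin{equation}\label{eq:formula}
 \Sigma(f)'=\bigcup_{\sigma\in\calT}\Sigma(\sigma f-f).
\end{equation}
\end{proposition}

\begin{remark}\label{rem:model}
The plan is to replace the coefficient of a series at each point $x$ by the
whole germ of the series to the left of $x$. This operation is a ring
homomorphism (Section~\ref{sec:convolution}). Mapping germs to scalars then
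gives a field embedding, which sends an algebraic element to one of its
conjugates (Section~\ref{sec:automorphisms}).

A model in characteristic $p$ is Abhyankar's root $y=\sum_{i\geq1}t^{-1/p^i}$ of
$Y^p-Y=t^{-1}$. Its germ $g$ at $0$ satisfies $g^p=g$, so a homomorphism to a
field sends $g$ to some $c\in\bfF_p$. The procedure turns $y$ into its conjugate
$y+c$, and the new term sits at the accumulation point of $\Supp(y)$.
\end{remark}

\subsection{From series to germs}\label{sec:convolution}

Consider the subring of $\Zbr\pparen{t^\bfR}$ formed by the series supported in
$(-\infty,0]$. Those supported in $(-\infty,-\delta]$ for some $\delta>0$ form
an ideal. The quotient is a $\Zbr$-algebra $\calG$, the \textbf{ring of germs}.

\begin{definition}
For $a\in\Zbr\pparen{t^\bfR}$ and $x\in\bfR$, the \textbf{germ} $\gamma_x(a)$
and the \textbf{punctured germ} $\gamma^-_x(a)$ are the classes in $\calG$ of
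$\sum_{q\leq x}a_qt^{q-x}$ and $\sum_{q<x}a_qt^{q-x}$, respectively.
\end{definition}

By definition,
\begin{equation}\label{eq:split}
 \gamma_x(a)=a_x+\gamma_x^-(a),\qquad\text{and}\qquad
 \gamma_x^-(a)=0\ \text{ for }x\notin\Supp(a)'.
\end{equation}
So $\gamma_x(a)$ vanishes outside the closure of $\Supp(a)$, which is
well-ordered, and we obtain a map
\[
 \Gamma\colon\Zbr\pparen{t^\bfR}\lto\calG\pparen{t^\bfR},\qquad
 a\longmapsto\sum_{x\in\bfR}\gamma_x(a)t^x.
\]

\begin{lemma}[convolution formula, cf.\ {\cite[Lemma 7.5(2)]{Ber00}}]
\label{lem:convolution}
The map $\Gamma$ is a ring homomorphism.
\end{lemma}

\begin{proof}
Clearly $\Gamma$ is additive and $\Gamma(1)=1$. Fix series $a,b$ and $x\in\bfR$,
and let $A,B$ be the closures of the supports of $a,b$. As $A$ and $B$ are
well-ordered, only finitely many pairs $(y_i,z_i)\in A\times B$, possibly none,
have sum $x$. We must show that
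$\gamma_x(ab)=\sum_i\gamma_{y_i}(a)\gamma_{z_i}(b)$. Choose $\eta>0$ so small
that the boxes
\[
 Q_i=(y_i-\eta,y_i]\times(z_i-\eta,z_i]
\]
are pairwise disjoint.

We claim that, for some $\delta>0$, the boxes contain every
$(y,z)\in A\times B$ with $x-\delta<y+z\leq x$. Otherwise there is a sequence in
$A\times B$ that avoids the boxes and whose sums tend to $x$. Every sequence in
a well-ordered set has a nondecreasing subsequence, so we may assume that both
coordinates are nondecreasing. They are then bounded, because their sum is, and
so they converge. The limit lies in $A\times B$ and has sum $x$, so it is some
$(y_i,z_i)$. Since both coordinates converge from below, the sequence enters
$Q_i$, a contradiction.

Let $a^{(i)}$ and $b^{(i)}$ be the parts of $a$ and $b$ with exponents in
$(y_i-\eta,y_i]$ and $(z_i-\eta,z_i]$, respectively. By the claim, $ab$ and
$\sum_ia^{(i)}b^{(i)}$ have the same coefficients on $(x-\delta,x]$. Hence
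$\gamma_x(ab)$ is the class of $\sum_i(t^{-y_i}a^{(i)})(t^{-z_i}b^{(i)})$, which
is $\sum_i\gamma_{y_i}(a)\gamma_{z_i}(b)$.
\end{proof}

\subsection{From germs to automorphisms}\label{sec:automorphisms}

A \textbf{specialization} is a homomorphism of $\Zbr$-algebras
$\pi\colon\calG\to W(k)$, where $k$ is a perfect field containing $\Fbar$.

\begin{lemma}\label{lem:specialization}
For every $g\in\calG\setminus p\calG$, there is a specialization $\pi$ such that
$\pi(g)$ is a unit.
\end{lemma}

\begin{proof}
Reducing coefficients identifies $\calG/p\calG$ with the ring of germs defined
in the same way over $\Fbar$. On Hahn series over $\Fbar$, the $p$-th power map
is $\sum c_qt^q\mapsto\sum c_q^pt^{pq}$. It is bijective on the ring of series
supported in $(-\infty,0]$, and also on the ideal of those whose support is
bounded away from $0$. So $\calG/p\calG$ is perfect.

In particular, the nonzero image of $g$ in $\calG/p\calG$ is not nilpotent, and
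therefore lies outside some prime ideal. Let $k$ be an algebraic closure of the
residue field at this prime. We get an $\Fbar$-algebra homomorphism
$\calG/p\calG\to k$ that does not kill $g$.

The ring $\calG$ has no $p$-torsion, as multiplication by $p$ preserves supports
in $\Zbr\pparen{t^\bfR}$. Its $p$-adic completion thus has no $p$-torsion and
has the same reduction modulo $p$. Proposition~\ref{prop:witt}, applied to this
completion, lifts our homomorphism to $\pi\colon\calG\to W(k)$, and $\pi(g)$ is
a unit because its reduction is nonzero. By the uniqueness in the same
proposition, the restriction of $\pi$ to $\Zbr$ is the natural inclusion.
\end{proof}

For a specialization $\pi\colon\calG\to W(k)$ and $a\in\Zbr\pparen{t^\bfQ}$, put
\begin{equation}\label{eq:D}
 D_\pi(a)\coloneqq\sum_{x\in\Supp(a)'}\pi\bigl(\gamma_x^-(a)\bigr)t^x
 \in W(k)\pparen{t^\bfR}.
\end{equation}

\begin{lemma}\label{lem:automorphism}
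For every specialization $\pi$, there is $\sigma_\pi\in\Gal(\Qbar/\bfQ_p)$ with
the following property: if $a\in\Zbr\pparen{t^\bfQ}$ is a lift of $f\in\Qbar$,
then $D_\pi(a)$ is a lift of $\sigma_\pi f-f$.
\end{lemma}

\begin{proof}
By \eqref{eq:split}, applying $\pi$ to the coefficients of $\Gamma(a)$ gives
$a+D_\pi(a)$. Hence $a\mapsto a+D_\pi(a)$ is a ring homomorphism
$\Zbr\pparen{t^\bfQ}\to W(k)\pparen{t^\bfR}$ by Lemma~\ref{lem:convolution}. It
fixes every series with finite support, in particular the constants and the null
series $t-p$. By Lemma~\ref{lem:lifts}(1), it therefore takes null series to
null series, and induces an embedding of fields
\[
 \bfL_p\lto W(k)\pparen{p^\bfR}
\]
that is the identity on $\bfQ_p$. A nonzero polynomial over $\bfQ_p$ splits in
$\Qbar$, so all its roots in $W(k)\pparen{p^\bfR}$ lie in $\Qbar$, and the
embedding permutes them. Its restriction to $\Qbar$ is the required automorphism
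$\sigma_\pi$.
\end{proof}

From now on, $\calT$ denotes the set of all the automorphisms $\sigma_\pi$.

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
Let $a$ be the standard lift of $f$ and let $S=\Supp(f)$. By
\eqref{eq:saturate}, we have $\Sigma(f)'=S'+\bfN$.

For every specialization $\pi$, the lift $D_\pi(a)$ of $\sigma_\pi f-f$ is
supported in $S'$. Thus $\Sigma(\sigma_\pi f-f)\subseteq S'+\bfN$ by
Lemma~\ref{lem:lifts}(2).

Conversely, let $y\in S'+\bfN$, and let $x$ be the least element of
$S'\cap(y+\bfZ)$, so that $y\in x+\bfN$. The nonzero coefficients of $a$ are
units, and their exponents accumulate at $x$ from the left. Hence
$\gamma_x^-(a)\notin p\calG$, and Lemma~\ref{lem:specialization} provides $\pi$
such that the coefficient of $D_\pi(a)$ at $x$ is a unit. The coefficients of
$D_\pi(a)$ at $x-1,x-2,\dots$ vanish, since these points are not in $S'$. By
Lemma~\ref{lem:lifts}(3), the set $\Sigma(\sigma_\pi f-f)$ contains $x$, and
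hence also $y$.
\end{proof}

\section{Main theorem and its application}\label{sec:main}

\subsection{Iterated differences}

The following dichotomy contains Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:dichotomy}
Let $f\in\Qbar$ and $S=\Supp(f)$. If $S'=\varnothing$, then $\ot(S)\leq\omega$.
If $S'\neq\varnothing$, then $S$ is unbounded and $\ot(S)=\omega^\omega$.
\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{lem:ordinals}(1), so suppose that
$S'\neq\varnothing$. Let $K\subseteq\Qbar$ be a finite Galois extension of
$\bfQ_p$ containing $f$, and let $d$ be its degree. Define subsets of $K$ by
\[
 E_0=\{f\},\qquad
 E_{n+1}=\{\sigma h-h\colon \sigma\in\calT,\ h\in E_n\}.
\]
They are finite, since an element of $K$ has at most $d$ conjugates. Passing to
the derived set commutes with finite unions, so \eqref{eq:saturate} and
\eqref{eq:formula} give, by induction on $n$,
\begin{equation}\label{eq:iterate}
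 S^{(n)}+\bfN=\bigcup_{h\in E_n}\Sigma(h)\qquad(n\geq0).
\end{equation}

The case $n=1$ shows that $\sigma f\neq f$ for some $\sigma\in\calT$. If
$h\in K$ satisfies $(\sigma-1)^2h=0$, then
\begin{equation}\label{eq:char0}
 h=\sigma^dh=h+d\,(\sigma-1)h,
\end{equation}
and so $(\sigma-1)h=0$, because $K$ has characteristic zero. It follows that the
element $(\sigma-1)^nf$ of $E_n$ is nonzero for every $n$. By
\eqref{eq:iterate}, every $S^{(n)}$ is nonempty, and
\[
 \min S^{(n)}=\min\{v_p(h)\colon h\in E_n,\ h\neq0\}
 \in v_p(K^\times)\subseteq\tfrac1d\bfZ.
\]
These minima increase strictly with $n$, so they tend to infinity. Therefore $S$
is unbounded, and $\ot(S)=\omega^\omega$ by Lemma~\ref{lem:ordinals}(2).
\end{proof}

\begin{remark}
The division by $d$ in \eqref{eq:char0} is the step that fails over
$\Fbar\pparen{t}$. For instance, the series $y$ of Remark~\ref{rem:model}
satisfies $(\sigma-1)^2y=0$ for the automorphism $\sigma\colon y\mapsto y+1$,
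and its support has exactly one accumulation point.
\end{remark}

\subsection{Bounded supports and the fixed field}

The two assertions of the next proposition are due to Lampert
\cite[Theorem 2]{Lam86} and to Wang and Yuan \cite[Proposition 4.2]{WY26b},
respectively.

\begin{proposition}\label{prop:bounded}
Let $f\in\Qbar$. All accumulation points of $\Supp(f)$ are rational, and
$\Supp(f)$ is either finite or unbounded.
\end{proposition}

\begin{proof}
The right-hand side of \eqref{eq:formula} is contained in $\bfQ$, which gives
the first assertion. A bounded infinite support would have an accumulation
point, contrary to Theorem~\ref{thm:dichotomy}.
\end{proof}

The equivalence of (1) and (3) below is \cite[Proposition 4.3]{WY26b}, and the
use of Krasner's lemma is taken from there.

\begin{proposition}\label{prop:fixed}
For $f\in\Qbar$, the following conditions are equivalent:
\begin{enumerate}
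\item $\ot(\Supp(f))\leq\omega$;
\item $\sigma f=f$ for every $\sigma\in\calT$;
\item $f$ lies in $F=\bigcup_{T\geq1}\bfQ_p^{\mathrm{un}}(p^{1/T})$.
\end{enumerate}
In particular, $\calT$ generates a dense subgroup of $\Gal(\Qbar/F)$.
\end{proposition}

\begin{proof}
Both (1) and (2) say that $\Supp(f)'=\varnothing$, by
Theorem~\ref{thm:dichotomy} and by \eqref{eq:formula}, respectively. The field
$F$ is generated over $\bfQ_p$ by the monomials $[r]p^q$ with $r\in\Fbar$ and
$q\in\bfQ$. These satisfy (1) and hence (2), so (3) implies (2). Conversely, if
$\Supp(f)'=\varnothing$, then the truncations of $f$ are finite sums of such
monomials, and they converge to $f$. By Krasner's lemma, $f\in\bfQ_p(h)$ for any
truncation $h$ close enough to $f$, and so $f\in F$.
\end{proof}

\begin{thebibliography}{WY26b}

\bibitem[Ber00]{Ber00}
A.~Berarducci, \emph{Factorization in generalized power series},
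Trans. Amer. Math. Soc. \textbf{352} (2000), 553--577.

\bibitem[Ked01a]{Ked01a}
K.~S. Kedlaya, \emph{The algebraic closure of the power series field in positive
characteristic}, Proc. Amer. Math. Soc. \textbf{129} (2001), 3461--3470.

\bibitem[Ked01b]{Ked01b}
K.~S. Kedlaya, \emph{Power series and $p$-adic algebraic closures},
J. Number Theory \textbf{89} (2001), 324--339.

\bibitem[Ked17]{Ked17}
K.~S. Kedlaya, \emph{On the algebraicity of generalized power series},
Beitr. Algebra Geom. \textbf{58} (2017), 499--527.

\bibitem[Lam86]{Lam86}
D.~Lampert, \emph{Algebraic $p$-adic expansions},
J. Number Theory \textbf{23} (1986), 279--284.

\bibitem[LM17]{LM17}
S.~L'Innocente and V.~Mantova, \emph{Factorisation of germ-like series},
2017, arXiv:1512.04895.

\bibitem[Poo93]{Poo93}
B.~Poonen, \emph{Maximally complete fields},
Enseign. Math. (2) \textbf{39} (1993), 87--106.

\bibitem[Ser79]{Ser79}
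J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics \textbf{67},
Springer, 1979.

\bibitem[WY25]{WY25}
S.~Wang and Y.~Yuan, \emph{On the $p$-adic transcendence of
$\sum_{k=1}^\infty p^{-1/p^k}$}, 2025, arXiv:2509.24609.

\bibitem[WY26a]{WY26a}
S.~Wang and Y.~Yuan, \emph{$p$-adic Hahn series with sparse support},
2026, arXiv:2607.06944.

\bibitem[WY26b]{WY26b}
S.~Wang and Y.~Yuan, \emph{The order types of the supports of $p$-adic algebraic
Hahn series}, 2026, arXiv:2610.13014.

\end{thebibliography}

\end{document}
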